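\documentclass[conference,compsoc,fleqn]{IEEEtran}
\usepackage[nocompress]{cite}
\usepackage{amsmath,amssymb}

\newcommand{\FOt}{\mbox{$\mathrm{FO}^2$}}
\newcommand{\GF}{\mbox{\rm GF}}
\newcommand{\TGF}{\mbox{\rm TGF}}
\newcommand{\GFU}{\mbox{\rm GFU}}
\newcommand{\str}[1]{\mathfrak{#1}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\tags}{\mathrm{tags}}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{A Short Proof of the Finite Model Property\\ of the Triguarded Fragment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every satisfiable formula of the Triguarded Fragment (TGF), with or without constants, has a model of at most doubly exponential size. We give a short, self-contained proof of this theorem of Kiero\'nski and Rudolph. The model is defined in one step and verified by one induction on subformulas. The proof needs no normal form, no probabilistic argument and no prior result on the guarded fragment. Its only combinatorial ingredient is that fewer than $n$ sets of size at most $n$ cannot cover $n^2$ points.
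\end{abstract}

\section{Introduction}

A logic has the \emph{finite model property} (FMP) if each of its satisfiable sentences holds in some finite structure. For the two-variable fragment \FOt{} of first-order logic, this can be shown by a short explicit construction~\cite{GKV97}. For the guarded fragment \GF{}~\cite{ABN98} it has taken more effort. Gr\"adel's proof~\cite{Gra99} rests on Herwig's theorem on extending partial isomorphisms. The optimal, doubly exponential bound on the size of models was obtained by B\'ar\'any, Gottlob and Otto~\cite{BGO14}, who generalised Rosati's finite chase~\cite{Ros06}.

The \emph{triguarded fragment} \TGF{} of Rudolph and \v{S}imkus~\cite{RS18} contains the equality-free parts of both logics: it demands a guard only when the formula under a quantifier has three or more free variables. Kiero\'nski and Rudolph~\cite{KR21} proved that \TGF{} has the FMP, again with a doubly exponential bound (see also the journal version~\cite{KRS26}). They pass to a normal form, obtain a finite structure from~\cite{BGO14}, arrange many copies of it in a table, and then connect pairs of elements one at a time, showing that no step spoils an earlier one.

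The simplest previous proof we know of, and the closest to ours, is due to Fiuk~\cite{Fiu26}. It builds on the treatment of G\"odel's class by Gurevich and Shelah~\cite{GS83}. A guarded sentence is put in normal form, and its satisfiability is reduced to conditions on a family of atomic types. A structure is then generated at random and shown to meet these conditions with positive probability. An adaptation of this argument gives models of size $2^{2^{O(n\log n)}}$ for \TGF{} sentences of length $n$. A further argument with hash functions makes the construction for \GF{} deterministic.

In this paper we write a small model down directly, for the sentence as it is given. This yields:
\begin{itemize}
\item the FMP for \TGF{}, with the bound $2^{2^{O(n\log n)}}$, covering constants and equalities $x=c$ in the same proof (Theorem~\ref{t:tgf});
\item after a one-line change in a definition, the same result for \GF{} with unrestricted equality (Theorem~\ref{t:gf}).
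\end{itemize}
Both results are known, and our contribution is the proof. The results of~\cite{KR21} on transitive guards are not treated here.

Several ingredients have precedents. Types made of subformulas, together with a truth lemma, are familiar from the quasi-models of~\cite{ABN98}. Proposing a type for every set of elements, and honouring the proposal only if it is compatible with the types of the subsets, is also the principle of Fiuk's random construction. Letting a witness determine the facts that link it to the tuple it serves is the role of the paradoxical tournaments of Fiuk, Kiero\'nski and Michielini~\cite{FKM24}. Elements that remember a bounded part of their history appear in~\cite{Ros06,BGO14}, and our choice of a fresh tag is essentially the device behind the circular witnessing lemma of Bednarczyk, Kojelis and Pratt-Hartmann~\cite[Lemma~2.3]{BKP23}. What we add is the observation that, once incompatible proposals are ignored, it is enough for an element to remember the tags of its parents and a single type. None of the cited results is used in the proofs of the two theorems.

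\section{Logics}\label{s:logics}

Signatures consist of relation symbols and constants. The domains of structures $\str{A}$, $\str{B}$ are written $A$, $B$. As in~\cite{KR21}, the \emph{named part} $\hat{A}$ of $\str{A}$ is the set of values of the constants, and $\check{A}=A\setminus\hat{A}$ is its \emph{unnamed part}. In the notation $\psi(\bar{x})$, the tuple $\bar{x}$ lists exactly the free variables of $\psi$, each once. Tuples of elements may have repetitions. Functions act on them componentwise, and a tuple also stands for the set of its entries. The length of a formula is its number of symbol occurrences.

\medskip\noindent
{\bf Guarded fragment.}
The formulas of \GF{} are built from atoms, including equalities, by Boolean connectives and by the quantifications $\exists\bar{y}\,(\gamma\wedge\psi)$ and $\forall\bar{y}\,(\gamma\Rightarrow\psi)$. Here the \emph{guard} $\gamma$ is an atom in which every free variable of $\psi$ occurs.

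\medskip\noindent
{\bf Triguarded fragment.}
In \TGF{} one may also form $\exists y\,\psi$ and $\forall y\,\psi$ whenever $\psi$ has at most two free variables, but equalities between two distinct variables are forbidden. Following~\cite{KRS26}, we allow $x=x$, $x=c$, $c=x$ and $c=c'$ for constants $c,c'$. The variant \GFU{} used in~\cite{KR21} has, in place of unguarded quantifiers, a binary symbol $\mathsf{U}$ that must denote the full relation. It becomes a part of \TGF{} once the conjunct $\forall x\forall y\,\mathsf{U}(x,y)$ is added.

\medskip\noindent
{\bf Conventions.}
It suffices to consider sentences, as free variables can be replaced by fresh constants. We delete vacuous quantifiers, and we read $\forall\bar{y}\,(\gamma\Rightarrow\psi)$ as $\neg\exists\bar{y}\,(\gamma\wedge\neg\psi)$ and $\forall y\,\psi$ as $\neg\exists y\,\neg\psi$. The length grows at most linearly. Every quantified subformula now has the shape $\exists\bar{y}\,\chi(\bar{x},\bar{y})$, where at least one of the following holds:
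\begin{itemize}
\item[(i)] $\chi$ has at most two free variables;
\item[(ii)] $\chi$ has a conjunct $P(\bar{t})$, with $P$ a relation symbol, in which all of $\bar{x},\bar{y}$ occur.
\end{itemize}
Quantifiers guarded by an equality fall under (i).

\section{Finite model construction for TGF}

Let $\varphi$ be a \TGF{} sentence of length $n$, and let $\str{A}$ be a model of $\varphi$ over the symbols occurring in $\varphi$. Note that $\varphi$ has at most $n$ subformulas, at most $n$ variables and at most $n$ constants. We define a finite model $\str{B}$ of $\varphi$.

\medskip\noindent
{\bf Outline of the construction.}
Each unnamed element of $\str{B}$ carries a tag, knows at most $n$ tags, and stores a type for the tags it knows. A set of elements is prescribed the type stored by a member that knows all their tags. Prescriptions may contradict each other, and we do not try to prevent this. We simply put facts only on those tuples whose subsets have compatible prescriptions. For pairs, compatibility is automatic. To find a witness for a tuple, we take a tag that no member of the tuple knows. The witness then has sole control over every set it forms with members of the tuple.

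\subsection{Preparing building blocks}

\noindent
{\bf Types.}
Let $W$ be a finite set disjoint from $A$, and let $f$ be a function into $\check{A}$ defined at least on $W$. We always extend such functions by the identity on $\hat{A}$. The \emph{type of $f$ on $W$} is
\[
\tp_W(f)=\{(\psi,\bar{v}) : \str{A}\models\psi[f(\bar{v})]\},
\]
where $\psi(\bar{x})$ ranges over the subformulas of $\varphi$ and $\bar{v}$ over $(W\cup\hat{A})^{|\bar{x}|}$. If $|W|\le n$, there are at most $n(2n)^n$ such pairs $(\psi,\bar{v})$. So the number of types on $W$ is at most
\[
T=2^{n(2n)^n}.
\]
The \emph{sort} of an element $a\in\check{A}$ is the type of the function $*\mapsto a$ on a fixed one-element set $\{*\}$.

\medskip\noindent
{\bf Tags and valuations.}
For each sort occurring in $\check{A}$, take $n^2$ new objects, called the \emph{tags} of that sort. Let $V$ be the set of all tags. A \emph{valuation} is a function $f\colon V\to\check{A}$ that sends every tag to an element of its sort. Valuations need not be injective, so at least one exists.

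For valuations $f,g$ and $W\subseteq V$, write $f\equiv_W g$ if $\tp_W(f)=\tp_W(g)$. This equivalence holds whenever $f$ and $g$ coincide on $W$, and it passes from $W$ to subsets of $W$. Since valuations respect sorts,
\begin{equation}\label{e:one}
f\equiv_W g\quad\text{for all valuations $f,g$, if } |W|\le 1.
\end{equation}
For each $W\subseteq V$, fix a set $R_W$ containing exactly one valuation from each class of $\equiv_W$.

\subsection{Defining the model}

\noindent
{\bf Domain.}
Let $B$ be the disjoint union of $\hat{A}$ and
\[
\check{B}=\{(v,W,g) : v\in W\subseteq V,\ |W|\le n,\ g\in R_W\}.
\]
It is finite, and it is non-empty because $A$ is. The constants keep their values from $\str{A}$.

We say that $b=(v,W,g)$ \emph{has the tag} $v$, \emph{knows} the tags in $W$, and \emph{stores} $g$. In particular, $b$ knows its own tag. For $X\subseteq B$, let $\tags(X)$ be the set of the tags of the members of $X\cap\check{B}$. Every valuation $f$ induces a map $B\to A$, also written $f$. It sends an element with tag $v$ to $f(v)$, and it fixes $\hat{A}$ pointwise.

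\medskip\noindent
{\bf Relations.}
For every $Y\subseteq\check{B}$ we fix a valuation $f_Y$, the \emph{prescription} for $Y$. If some member of $Y$ knows all of $\tags(Y)$, choose one such member and let $f_Y$ be the valuation it stores. Otherwise let $f_Y$ be any valuation.

A valuation $f$ \emph{fits} a set $X\subseteq B$ if
\begin{equation}\label{e:fit}
f\equiv_{\tags(Y)} f_Y\quad\text{for all } Y\subseteq X\cap\check{B}.
\end{equation}
In that case $f$ also fits every subset of $X\cup\hat{A}$. For each relation symbol $P$ we put
\begin{equation}\label{e:rel}
P^{\str{B}}=\{\bar{b} : f(\bar{b})\in P^{\str{A}}\text{ for some $f$ that fits }\bar{b}\}.
\end{equation}
This completes the definition of $\str{B}$.

\subsection{Correctness of the construction}

We need three properties of fitting valuations: they agree with each other, they exist for pairs, and they can be extended.

\begin{claim}\label{c:agree}
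Let $\psi(\bar{x})$ be a subformula of $\varphi$, and let $f$ and $g$ both fit $\bar{b}\in B^{|\bar{x}|}$. Then $\str{A}\models\psi[f(\bar{b})]$ iff $\str{A}\models\psi[g(\bar{b})]$.
\end{claim}
\begin{IEEEproof}
Take $Y=\bar{b}\cap\check{B}$ in (\ref{e:fit}). Both $f$ and $g$ have the same type on $\tags(\bar{b})$ as $f_Y$.
\end{IEEEproof}

\begin{claim}\label{c:pairs}
If $X\subseteq B$ and $|X|\le 2$, then some valuation fits $X$.
\end{claim}
\begin{IEEEproof}
Take $f=f_{X\cap\check{B}}$. Condition (\ref{e:fit}) is trivial for $Y=X\cap\check{B}$. Every smaller $Y$ has at most one member, so (\ref{e:one}) applies.
\end{IEEEproof}

\begin{claim}\label{c:extend}
Let $f$ fit $X\subseteq B$, where $|X|<n$, and let $a\in A$. Then there are $b\in B$ and a valuation $f'$ such that $f'$ fits $X\cup\{b\}$, coincides with $f$ on $X$, and sends $b$ to $a$.
\end{claim}
\begin{IEEEproof}
If $a\in\hat{A}$, take $b=a$ and $f'=f$. So let $a\in\check{A}$. Together, the unnamed members of $X$ know fewer than $n^2$ tags. Hence some tag $v$ of the sort of $a$ is known to none of them. In particular, $v\notin\tags(X)$. Let $f'$ send $v$ to $a$ and coincide with $f$ on all other tags. Put
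\[
W=\tags(X)\cup\{v\},\qquad b=(v,W,g),
\]
where $g$ is the member of $R_W$ with $g\equiv_W f'$. Then $b\in\check{B}$, $f'(b)=a$, and $f'$ coincides with $f$ on $X$.

It remains to check (\ref{e:fit}) for $f'$ and $Y\subseteq(X\cap\check{B})\cup\{b\}$. If $b\notin Y$, the condition holds because it holds for $f$, and $f'$ coincides with $f$ on $\tags(Y)$. If $b\in Y$, then $v\in\tags(Y)\subseteq W$. So $b$ knows all of $\tags(Y)$, and no other member of $Y$ does, since none of them knows $v$. Thus $f_Y=g$, and $f'\equiv_W g$ gives $f'\equiv_{\tags(Y)}f_Y$.
\end{IEEEproof}

\medskip
It follows that fitting valuations preserve truth.

\begin{claim}\label{c:truth}
For every subformula $\psi(\bar{x})$ of $\varphi$, every $\bar{b}\in B^{|\bar{x}|}$ and every valuation $f$ that fits $\bar{b}$,
\[
\str{B}\models\psi[\bar{b}]\quad\text{iff}\quad\str{A}\models\psi[f(\bar{b})].
\]
\end{claim}
\begin{IEEEproof}
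We use induction on $\psi$.

\emph{Relational atoms.} Let $\psi=P(\bar{t})$, and let $\bar{d}$ be the value of $\bar{t}$ in $\str{B}$ under $\bar{x}\mapsto\bar{b}$. The tuples $\bar{d}$ and $\bar{b}$ have the same unnamed members, so the same valuations fit them. For any valuation $g$, the value of $\bar{t}$ in $\str{A}$ under $\bar{x}\mapsto g(\bar{b})$ is $g(\bar{d})$. Hence, by (\ref{e:rel}), $\str{B}\models\psi[\bar{b}]$ iff $\str{A}\models\psi[g(\bar{b})]$ for some $g$ that fits $\bar{b}$. By Claim~\ref{c:agree}, this is equivalent to $\str{A}\models\psi[f(\bar{b})]$.

\emph{Equalities.} The atom $x=x$ is always true. An equality involving a constant has the same truth value on both sides, since $f$ fixes $\hat{A}$ pointwise and maps $\check{B}$ into $\check{A}$.

\emph{Boolean connectives.} The inductive hypothesis applies, since $f$ fits every subtuple of $\bar{b}$.

\emph{Quantifiers.} Let $\psi(\bar{x})=\exists\bar{y}\,\chi(\bar{x},\bar{y})$.

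Suppose that $\str{A}\models\chi[f(\bar{b}),\bar{a}]$ for some $\bar{a}$. As $|\bar{x}|+|\bar{y}|\le n$, we can apply Claim~\ref{c:extend} to the entries of $\bar{a}$ in turn, starting from $X=\bar{b}$. We obtain a tuple $\bar{e}$ and a valuation $f'$ that fits $\bar{b}\bar{e}$, with $f'(\bar{b})=f(\bar{b})$ and $f'(\bar{e})=\bar{a}$. By the inductive hypothesis $\str{B}\models\chi[\bar{b},\bar{e}]$, so $\str{B}\models\psi[\bar{b}]$.

Conversely, suppose that $\str{B}\models\chi[\bar{b},\bar{e}]$ for some $\bar{e}$. Then some valuation $g$ fits $\bar{b}\bar{e}$. In case (i) of Section~\ref{s:logics}, this is Claim~\ref{c:pairs}. In case (ii), all members of $\bar{b}\bar{e}$ occur in one tuple of $P^{\str{B}}$, and (\ref{e:rel}) provides $g$. By the inductive hypothesis $\str{A}\models\chi[g(\bar{b}),g(\bar{e})]$, so $\str{A}\models\psi[g(\bar{b})]$. Both $f$ and $g$ fit $\bar{b}$, and so Claim~\ref{c:agree} gives $\str{A}\models\psi[f(\bar{b})]$.
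\end{IEEEproof}

\medskip
By Claim~\ref{c:pairs}, some valuation fits the empty tuple. Applying Claim~\ref{c:truth} to $\varphi$ itself, we conclude that $\str{B}\models\varphi$.

\subsection{Size of models}

There are at most $T$ sorts, so $|V|\le n^2T$. In an element $(v,W,g)$, the pair $(v,W)$ is determined by a list of $n$ tags that starts with $v$ and enumerates $W$, possibly with repetitions. There are then at most $T$ choices for $g$. Therefore
\[
|B|\le n+(n^2T)^n\,T=n+n^{2n}\,2^{n(n+1)(2n)^n},
\]
and we have proved:

\begin{theorem}\label{t:tgf}
Every satisfiable \TGF{} (\GFU{}) formula of length $n$, with or without constants, has a model with at most $2^{2^{O(n\log n)}}$ elements.
\end{theorem}

Doubly exponential size cannot be avoided, even for guarded sentences with neither constants nor equality~\cite{Gra99,KR21}. By Theorem~\ref{t:tgf}, satisfiability and finite satisfiability are the same problem for \TGF{}. The known complexity results~\cite{RS18} therefore apply to both: they are \textsc{N2ExpTime}-complete in general and \textsc{2ExpTime}-complete without constants.

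\subsection{Adding equality in the guarded case}

A valuation may identify distinct elements of a set that it fits. This is why Claim~\ref{c:truth} does not cover atoms $x=y$. If all quantifiers are guarded, we can forbid such identifications.

\begin{theorem}\label{t:gf}
Every satisfiable \GF{} formula of length $n$, with constants and equality allowed, has a model with at most $2^{2^{O(n\log n)}}$ elements.
\end{theorem}
\begin{IEEEproof}
Use the same construction, but add to the definition of ``$f$ fits $X$'' the requirement that $f$ be injective on $X$. Fitting still passes to subsets of $X\cup\hat{A}$. Claim~\ref{c:agree} is unaffected, and Claim~\ref{c:pairs} remains true for $|X|\le1$. In Claim~\ref{c:extend}, if $a=f(b)$ for some $b\in X$, take this $b$ and $f'=f$. Otherwise the valuation $f'$ from the original proof is injective on $X\cup\{b\}$.

In Claim~\ref{c:truth}, atoms $x=y$ are now preserved by injectivity. Claim~\ref{c:pairs} is needed only for quantifiers guarded by an equality. A tuple $\bar{b}\bar{e}$ satisfying such a guard has at most one distinct member, so the case $|X|\le 1$ suffices. The domain, and hence the size bound, is unchanged.
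\end{IEEEproof}

\section{Conclusion}

We have obtained doubly exponential models for \TGF{}, and for \GF{} with equality, from one explicit construction. The proof also shows where the restrictions of \TGF{} come in. A tuple can be compared with the original model as soon as some valuation fits it. Guarded tuples have such a valuation by definition. Pairs have one because their proper subsets are described by sorts alone, which all valuations respect. For an unguarded triple, the prescriptions for its three pairs may be incompatible, and the argument stops there.

\end{document}
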